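# Breathers for retarded Kerr–Maxwell equations at and below the critical regularity of the memory kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohrem proved that travelling breathers exist in hyperbolic slab waveguides if the Fourier coefficients of the nonlinear memory kernel are $O(|k|^{-\alpha})$, where at best $\alpha>3/2$. This is the threshold for local compactness of the embedding of the energy space into $L^4$. We prove existence at the threshold and in a small range below it, where the embedding itself fails. We also remove the hypotheses on the point spectrum and on periodicity at infinity, lower the threshold for periodic media with narrow gaps, and allow the nonlinear coefficient to vanish or, under a smallness condition, to change sign.

## 1. The problem and the results

Consider Maxwell's equations with $\mathbf B=\mu_0\mathbf H$, $\mathbf D=\epsilon_0(\mathbf E+\mathbf P(\mathbf E))$ and $\epsilon_0\mu_0=1$, in the slab materials of [1]. For $\mathbf E=(0,w(x,t-z/c),0)$ they reduce to
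$$-w_{xx}+V(x)w_{tt}+\partial_t^2\big(g_1*w+P_{\rm NL}(w)\big)=0,\qquad V=1-c^{-2}+g_0,\tag{1}$$
with one of the laws
$$\text{(I)}\quad P_{\rm NL}(w)=h(x)\,\nu*w^3,\qquad\qquad\text{(II)}\quad P_{\rm NL}(w)=h(x)\,(\nu*w)^3 .$$
Convolutions are in time. The kernels $\nu\in L^1(0,\infty)$ and $g_1\in L^\infty(\mathbb R;L^1(0,\infty))$ are real.

We rescale the period to $2\pi$ and give $\mathbb T=\mathbb R/2\pi\mathbb Z$ total measure one. *Antiperiodic* means $w(t+\pi)=-w(t)$. A *breather* is a nonzero real antiperiodic solution of (1) with
$$\partial_t^i\partial_x^jw\in L^2\cap L^\infty(\mathbb R\times\mathbb T)\qquad(i\ge0,\ j\le2).$$
With $\mathbf B=-(w/c,0,\partial_t^{-1}w_x)$, it gives a breather solution of Maxwell's equations in the sense of [1, Definition 1.1]. Put
$$N_k=\int_0^\infty\nu(t)e^{-ikt}dt,\qquad W_k(x)=\int_0^\infty g_1(x,t)e^{-ikt}dt,$$
$$L_k=-\partial_x^2-k^2(V+W_k),\qquad \mathfrak R=\{k\text{ odd}:N_k\neq0\}.$$

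### Known results

To my knowledge, the best result in the hyperbolic regime $\inf V>0$ is Ohrem's [1, Theorem 1.5], which builds on Henninger, Ohrem and Reichel [2]. It gives a breather if $\mathfrak R\ne\emptyset$, and infinitely many if $\mathfrak R$ is infinite, under the following hypotheses.

* $V$ is bounded and locally of bounded variation, $N_k$ and $W_k$ are real, and $|N_k|\lesssim|k|^{-\alpha}$ on $\mathfrak R$.
* The operator $L=-V^{-1}\partial_x^2$ satisfies $\operatorname{dist}(k^2,\sigma(L))\ge\delta|k|^\gamma$, and $k^2|W_k|\le d|k|^\gamma V$, for $k\in\mathfrak R$. Here $\gamma\le1$ and $d<\delta$.
* For some $\beta\in[\frac12,2)$, we have $\sum_{\lambda\in\sigma_p(L)}\lambda^{-\beta-\varepsilon}<\infty$ for all $\varepsilon>0$, and
$$\alpha>2+\beta-\gamma.$$
* $h$ is bounded and positive almost everywhere. Either $h\to0$ at infinity and $V$ is periodic near $\pm\infty$, or (P) below holds.
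* For law (II), analogous gap conditions hold at the other odd frequencies, and $|N_k|$ has a polynomial lower bound on $\mathfrak R$.

By [1, Remark 1.6], that method does not treat coefficients $h$ that change sign or vanish on a set of positive measure. Ohrem and Reichel treat different regimes: the elliptic case [3], and other nonlinear laws confined to an elliptic core [4].

### New results

Let $BV_{\rm ul}$ denote the bounded functions with uniformly bounded variation on unit intervals. We assume the following.

**(H1)** $V\in BV_{\rm ul}$ and $\inf V>0$.

**(H2)** $N_k$ and $W_k$ are real. For some $\alpha$, some $\gamma\le 1$ and all $k\in\mathfrak R$,
$$|N_k|\le C|k|^{-\alpha},\qquad\|W_k\|_\infty\le C|k|^{-1},\qquad\|L_k^{-1}\|_{L^2\to L^2}\le C|k|^{-\gamma}.$$
For law (II), $L_k^{-1}$ also exists, with polynomially bounded norm, for the other odd $k$.

**(H3)** $0\le h\in L^\infty$, $h\not\equiv0$, and one of the following holds.

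* **(L)** $h(x)\to0$ as $|x|\to\infty$.
* **(P)** $h=h^{\rm per}+h^{\rm loc}$ with both terms nonnegative and $h^{\rm loc}\to0$ at infinity, and $h^{\rm per},V,g_1$ have a common period in $x$.

Define
$$\alpha_*=\tfrac32+(1-\gamma)\ \text{ in case (L)},\qquad \alpha_*=\tfrac32+\tfrac34(1-\gamma)\ \text{ in case (P)}.$$

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Assume (H1)–(H3), let $\mathfrak R$ be infinite, and suppose that either*

1. *$\alpha\ge\alpha_*$, or*
2. *$\alpha>\alpha_*-\varepsilon_0$, and in addition $\gamma=1$ or $h\in BV_{\rm ul}$.*

*Then (1) has infinitely many breathers, with distinct minimal periods.*

*If $\mathfrak R$ is finite, there is a breather provided $N_k\int h\varphi\,L_k^{-1}(h\varphi)\,dx>0$ for some $k\in\mathfrak R$ and some real $\varphi\in C_c(\mathbb R)$.*

Write $\|h\|_{\rm ul}=\sup_x\int_x^{x+1}|h|$.

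**Theorem 2.** *Assume (H1) and (H2), with $\mathfrak R$ infinite. Let $h_0$ satisfy (H3), with $h^{\rm loc}=0$ in case (P), and let $\alpha>\alpha_*$. There is $\eta>0$ such that (1) has a breather whenever*
$$h=h_0+h_1,\qquad h_1\in L^\infty(\mathbb R;\mathbb R),\qquad\|h_1\|_{\rm ul}\le\eta\|h_0\|_{\rm ul},$$
*where in case (P) the function $h_1$ has the common period. If $\gamma=1$, there are infinitely many breathers, and $\eta$ depends only on the spatial period and on the bounds for $V$, $W_k$ and $L_k^{-1}$.*

Both theorems also hold for $-h$, by changing the sign of $\nu$. In case (L), $h_1$ need not decay.

**Comparison with [1].** The hypotheses of [1] imply (H1)–(H3); the resolvent bounds follow from a Neumann series. They also give $\alpha>\frac52-\gamma\ge\alpha_*$. Since $0\in\sigma(L)$, they force $V+W_k\ge(1-d/\delta)V$, so $L_k$ is indefinite. As $h>0$, our condition for finite $\mathfrak R$ then holds by density. Thus Theorem 1 contains [1, Theorem 1.5].

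**The new range is critical and supercritical.** Take the periodic step medium of [1, Theorem 1.2] with $g_1=0$. There $\gamma=1$. For $1<\alpha\le2$ let
$$\nu(t)=\operatorname{dist}(t,2\pi\mathbb Z)^{\alpha-1}\mathbf 1_{[0,2\pi]}(t).$$
For odd $k>0$ we have $-N_k=2(\alpha-1)k^{-\alpha}\int_0^{k\pi}t^{\alpha-2}\sin t\,dt\asymp k^{-\alpha}$. The energy norm in [1] is
$$\|u\|_{\mathcal H}^2=\sum_k(k^2|N_k|)^{-1}\langle|L-k^2|\hat u_k,\hat u_k\rangle_{L^2(Vdx)}.$$
Let $\psi$ be a smooth bump supported in one layer, and let $u=\psi(x)\sum\cos k(t-\sqrt Vx)$, summed over odd $k\in[K,2K]$. Since $\|(L-k^2)\hat u_k\|_2\lesssim |k|$, we get $\|u\|_{\mathcal H}^2\lesssim K^\alpha$, whereas $\|u\|_4^2\gtrsim K^{3/2}$.

So the embedding $\mathcal H\subset L^4$ is not locally compact for $\alpha=3/2$, and it is false for $\alpha<3/2$. Theorem 1 covers all $\alpha>3/2-\varepsilon_0$.

The constant $\varepsilon_0$ given by the proof is effective but very small. I do not claim that the resulting range is optimal.

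### Method

We use the dual method with resolvent bounds for each frequency, as do Mandel and Scheider [5]. Following the idea of Brezis and Nirenberg [7], we compare a test function with the level at which concentration can occur.

At high frequency the field splits into two counterpropagating waves, as in the formal asymptotics of [9]. After normalisation, waves concentrating on characteristics reach at most the level $\Gamma(1/4)^2/2\pi=2.0920\ldots$. A standing wave gains from the interaction of its two components and exceeds $2.094$, whatever the medium. A truncation argument turns this universal gap into existence below the threshold.

## 2. Resolvent estimates

Use the travel time $s=\int_0^x\sqrt V$ as the spatial variable, and put $n=\sqrt V$, taken right-continuous. Let $X$ be the period in $s$ in case (P), and $X=1$ in case (L). Put $I_j=[jX,(j+1)X]$ and
$$\|f\|_{\ell^pL^q}=\big\|(\|f\|_{L^q(I_j)})_j\big\|_{\ell^p}.$$
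Define $\ell^pBV$ in the same way, using supremum plus variation. We write $\langle f,g\rangle=\int f\cdot\bar g$. **The norm of a function, without a subscript, is its $L^{4/3}$ norm.** For pairs, $\|g\|_p^p=\|g^+\|_p^p+\|g^-\|_p^p$.

Let $0<k\in\mathfrak R$. Then $L_k=nH_k$, where
$$H_k=-\partial_sn\partial_s-k^2n-kB_k,\qquad B_k=kW_k/n=O(1).$$
Define a self-adjoint first-order operator and a pointwise change of variables by
$$D_k(u,p)=\big(-p'-(kn+B_k)u,\ u'-kp/n\big),\qquad\Theta(u,p)=\tfrac12(u-ip/n,\ u+ip/n).$$
Suppose $D_k(u,p)=\Theta^*g$. Write $y=(y^+,y^-)=\Theta(u,p)$ and $z^\pm=e^{\mp iks}y^\pm$. Then $u=y^++y^-$, and differentiation gives
$$dz^\pm=\pm\tfrac i2e^{\mp iks}\big(n^{-1}(B_ku+g^\pm)\,ds-p\,d(1/n)\big),\tag{2}$$
$$\operatorname{Im}(\bar up)=n(|y^+|^2-|y^-|^2),\qquad(\operatorname{Im}\bar up)'=-\operatorname{Im}(g\cdot\bar y).\tag{3}$$
The function $|z|$ is comparable to the continuous function $|(u,p)|$. Hence (2) and Gronwall's inequality for the measure $ds+|dn|$ give, uniformly in $j$ and $k$,
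$$\|z\|_{BV(I_j)}\le C\big(\inf\nolimits_{I_j}|y|+\|g\|_{L^1(I_j)}\big).\tag{4}$$

**Lemma 1.** *The operator $D_k$ is invertible. With $G_k=\Theta D_k^{-1}\Theta^*$ and $y=G_kg$,*
$$\|z\|_{\ell^2BV}\le Ck^{1-\gamma}\|g\|_{\ell^2L^1},\tag{5}$$
$$\|z\|_{\ell^4BV}\le Ck^{\alpha_*-3/2}\|g\|_{\ell^{4/3}L^1}.\tag{6}$$

*Proof.* Let $\|u\|_+^2=\|u'\|_2^2+k^2\|u\|_2^2$, with dual norm $\|\cdot\|_-$. Testing with $u$ gives
$$\|u\|_+\le C(\|H_ku\|_-+k\|u\|_2).$$
By (H2), $\|H_k^{-1}f\|_+\le Ck^{1-\gamma}\|f\|_2$. By duality, $\|H_k^{-1}f\|_2\le Ck^{1-\gamma}\|f\|_-$. Therefore $\|H_k^{-1}f\|_+\le Ck^{2-\gamma}\|f\|_-$.

The system $D_k(u,p)=(f_1,f_2)$ is equivalent to $H_ku=kf_1-(nf_2)'$ and $p=n(u'-f_2)/k$. It follows that $\|D_k^{-1}\|_{L^2\to L^2}\le Ck^{1-\gamma}$.

By (4), $G_k:L^2\to\ell^2L^\infty$ has norm at most $Ck^{1-\gamma}$. By symmetry, so does $G_k:\ell^2L^1\to L^2$. A second application of (4) proves (5). In case (L), (6) follows from (5).

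In case (P), let $\mathsf M$ be the monodromy matrix of $D_k(u,p)=0$. It is real with determinant one, and (4) bounds it uniformly in $k$. It has no eigenvalue of modulus one, since cutting off a Bloch solution would contradict invertibility.

So its eigenvalues are real numbers $\mu^{\pm1}$, with $|\mu|=e^{-\lambda X}$ and $0<\lambda\le C$. Choose real unit eigenvectors $e_\pm$ with $e_+\cdot e_-\ge0$, and put $\Delta=|\det(e_+,e_-)|$. Then $|e_+-e_-|\le\sqrt2\Delta$. The identity
$$(\mu^{-1}-\mu)e_-=(\mathsf M-\mu)(e_--e_+)$$
gives $\lambda\le C\Delta$.

By (4), the solutions with initial values $e_\pm$ satisfy $|\psi_\pm(s)|\asymp e^{\mp\lambda s}$. Up to sign, the kernel of $D_k^{-1}$ is $\Delta^{-1}\psi_+(s)\psi_-(s')^{\top}$ for $s>s'$, with $\psi_\pm$ interchanged for $s<s'$. Applying it to $\psi_-\mathbf 1_{s<0}$ and restricting to $s>0$ shows that $(\lambda\Delta)^{-1}\le Ck^{1-\gamma}$.

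By Young's inequality, the norm of $G_k:\ell^{4/3}L^1\to\ell^4L^\infty$ is at most
$$C\Delta^{-1}\lambda^{-1/2}=C(\lambda\Delta)^{-3/4}(\lambda/\Delta)^{1/4}\le Ck^{3(1-\gamma)/4}.$$
Now (4) gives (6). ∎

Put $\chi=(h/n)^{1/4}$ and
$$R_k=k^2N_kH_k^{-1},\qquad K_k=\chi R_k\chi,\qquad\tilde K_k=kN_k\,\chi G_k\chi.$$
Set these operators to zero for odd $k\notin\mathfrak R$, and extend them evenly in $k$. Since $\Theta^*(f,f)=(f,0)$,
$$\langle K_k\varphi,\varphi\rangle=\langle\tilde K_k(\varphi,\varphi),(\varphi,\varphi)\rangle.\tag{7}$$
All three operators are symmetric. By (6), they map $L^{4/3}$ to $L^4$ with norm at most $Ca_k$, where
$$a_k:=|k|^{\alpha_*-1/2}|N_k|\le C|k|^{-\sigma_0},\qquad\sigma_0:=\tfrac12+\alpha-\alpha_*.$$
By Helly's theorem, $R_k$ and $G_k$ are compact into $L^4_{\rm loc}$. They become compact into $L^4$ when multiplied, on either side, by a bounded function tending to zero at infinity. Define
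$$\kappa_k=\sup_{\|g\|\le1}\langle\tilde K_kg,g\rangle .$$

**Lemma 2.** *For all large $k\in\mathfrak R$ there is $\varphi$ with $\|\varphi\|=1$ and*
$$\langle K_k\varphi,\varphi\rangle\ge c_0\|h\|_{\rm ul}^{1/2}k|N_k|,$$
*where $c_0>0$ is independent of $h$ and $k$. In particular, $\kappa_k\gtrsim k|N_k|$ for large $k$.*

*Proof.* Fix a small $\tau>0$. Up to finitely many points, each $I_j$ is a union of at most $C/\tau$ open intervals of $(ds+|dn|)$-measure at most $\tau$. One such interval $I$ has $\omega:=\int_I\chi^4\ge\tau\|h\|_{\rm ul}/C$.

Let $C_k(\cdot,s')$ be the first component of the solution of $D_k(u,p)=0$ with data $(0,1)$ at $s'$. Let $n_0$ be a value of $n$ on $I$. By (2) and (4),
$$C_k(s,s')=n_0^{-1}\sin k(s-s')+O(\tau)\qquad(s,s'\in I).$$

Put $\xi(s)=\omega^{-1}\int_{\inf I}^s\chi^4$ and $\varsigma=\operatorname{sign}N_k$. Consider
$$f=\mathbf 1_I\,\xi'e^{iks}P(\xi),\qquad P(\xi)=\sum_{j=1}^3c_je^{2\pi i\varsigma j\xi},\qquad\sum|c_j|^2=1.$$
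Choose the $c_j$ so that $f$ is orthogonal to the two-dimensional solution space of $H_ku=0$ on $I$. Variation of constants then gives
$$\langle kH_k^{-1}f,f\rangle=-\iint_{s'<s}C_k(s,s')f(s')\overline{f(s)}\,ds'ds.$$
We have $\|f\|_1\le1$ and $e^{-i\vartheta}\sin\vartheta=(1-e^{-2i\vartheta})/2i$. The oscillatory term tends to zero by the Riemann–Lebesgue lemma, uniformly in the $c_j$. In the other term we substitute $\xi$. This gives
$$\langle kH_k^{-1}f,f\rangle=\frac{\varsigma}{4\pi n_0}\sum_j\frac{|c_j|^2}j+O(\tau)+o(1)\qquad(k\to\infty).$$
Since $\|f/\chi\|^2\le\omega^{-1/2}$, the function $f/\chi$, normalised, works once $\tau$ is small. The last assertion follows from (7). ∎

The next lemma says that the optimal waves are standing waves.

**Lemma 3.** *If $\kappa_k>0$, the supremum defining $\kappa_k$ may be restricted to unit vectors $g$ with $|g^+|=|g^-|$.*

*Proof.* Maximise over functions supported in $[-j,j]$. By compactness the maximum is attained, and it tends to $\kappa_k$ as $j\to\infty$. For large $j$, a maximiser $g$ and $y=G_k(\chi g)$ satisfy
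$$kN_k\chi y^\pm=\lambda|g^\pm|^{-2/3}g^\pm\quad\text{on }[-j,j],\qquad\lambda>0.$$
Hence $\chi g\cdot\bar y$ is real. By (3), $\operatorname{Im}(\bar up)$ is constant. It is integrable by (5), so it vanishes. Thus $|y^+|=|y^-|$, and so $|g^+|=|g^-|$. ∎

## 3. Two constants

From now on, sums over $l$ run over odd integers, and $[f]$ denotes the mean over $\mathbb T$. Since $\Gamma(1/4)=3.62560\ldots$,
$$S_\infty:=\frac{\Gamma(1/4)^2}{2\pi}<2.093<S_0:=2.094.$$

We use Lieb's sharp Hardy–Littlewood–Sobolev inequality on the circle [8], for which constants are optimisers. For $\pi$-periodic $f\ge0$ it states
$$\iint_{\mathbb T^2}\frac{f(t)f(t')}{|\sin(t-t')|^{1/2}}\,dt\,dt'\le\big[|\sin|^{-1/2}\big]\,\|f\|^2 .$$

**Lemma 4.** *For antiperiodic functions on $\Omega\times\mathbb T$, where $\Omega=\mathbb R$ or $\mathbb R\times\{\pm\}$,*
$$\sum|l|^{-1/2}\|\hat v_l\|^2\le S_\infty\|v\|^2,\qquad\|U\|_4^2\le S_\infty\sum|l|^{1/2}\|\hat U_l\|_4^2,\tag{8}$$
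$$\sum\|\hat v_l\|^2\le\|v\|_{L^{4/3}_sL^2_t}^2,\qquad\|U\|_{L^4_sL^2_t}^2\le\sum\|\hat U_l\|_4^2.\tag{9}$$

*Proof.* By Minkowski's inequality it suffices to treat functions of $t$ alone. Then (9) is Parseval's identity, and the two inequalities in (8) are dual to each other.

Since $\int_{\mathbb R}|t|^{-1/2}e^{-ilt}dt=\sqrt{2\pi/|l|}$, the even antiperiodic kernel
$$\mathsf k(t)=\sqrt{\pi/2}\,\sum_{j\in\mathbb Z}(-1)^j|t+j\pi|^{-1/2}$$
has Fourier coefficients $|l|^{-1/2}$ for odd $l$. For $0<t\le\pi/2$, the sum equals
$$\sum_{j\ge0}(-1)^j\big((j\pi+t)^{-1/2}-(j\pi+\pi-t)^{-1/2}\big).$$
The differences are nonnegative and decrease in $j$, so the sum lies in $[0,t^{-1/2}]$. Thus $|\mathsf k|\le\sqrt{\pi/2}\,|\sin|^{-1/2}$. Apply Lieb's inequality to $|v|$ and use
$$\sqrt{\pi/2}\,\big[|\sin|^{-1/2}\big]=\frac{\Gamma(1/4)}{\sqrt2\,\Gamma(3/4)}=S_\infty.\qquad∎$$

**Lemma 5.** *There is a smooth real function $F$ on $\mathbb T^2$ such that $F(\xi_1+\pi,\xi_2+\pi)=-F(\xi_1,\xi_2)$ and*
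$$\int F\,d\xi_2=\cos\xi_1,\qquad\int F\,d\xi_1=\cos\xi_2,\qquad\sqrt2\,\|F\|^{-2}>S_0.$$

*Proof.* For $\lambda>0$, the equation $f^3+\lambda f=\cos\xi$ defines a smooth antiperiodic function $f$ with $|f|\le1$. The quantity $3[f^2]-\lambda$ is positive for small $\lambda$ and negative for $\lambda>3$. Choose $\lambda=3[f^2]$ and put
$$F=(f(\xi_1)+f(\xi_2))^3.$$
Its marginals are $f^3+3[f^2]f=\cos$. Moreover $\int|F|^{4/3}=2\mu$, where $\mu=[f^4]+3[f^2]^2=[f\cos]$.

Write $f=2\mu(c+b)$, with $c=\cos\xi$ and $[bc]=0$. Then $\mu=16\mu^4\Psi$, and so $2\|F\|^{-4}=4\Psi$, where
$$\Psi=[(c+b)^4]+3[(c+b)^2]^2\ge\tfrac98+\big[b\cos3\xi+b^2(3+6c^2+4cb+b^2)\big].$$
Where $|b|\ge\frac13$, the last integrand is at least $3b^2-|b|\ge0$. Elsewhere,
$$3+6c^2+4cb+b^2\ge3+4c^2-b^2\ge d:=\tfrac{44}9+2\cos2\xi .$$
In both cases the integrand is at least $-\cos^2(3\xi)/(4d)$.

The Poisson kernel expansion gives $[\cos(2j\xi)/d]=9(-r)^j/\sqrt{1612}$ for $j\ge0$, with some $r\in(0,1)$. Hence $[\cos^2(3\xi)/d]<9/80$, and
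$$2\|F\|^{-4}>\tfrac92-\tfrac9{80}=4.3875>S_0^2.\qquad∎$$

Fix this $F$, and let $A_0=\|(\partial_1+\partial_2)F\|/\|F\|$. This is an absolute constant.

## 4. Averaging along characteristics

Fix an odd $m>0$. We seek solutions of the form $U(s,mt)$, so the mode $l$ of $U$ corresponds to $k=lm$. Let $Z$ be the space of real antiperiodic functions in $L^{4/3}(\mathbb R\times\mathbb T)$.

Let $\mathbb E$ denote averaging in $s$ over the *cells* $[2\pi j/m,2\pi(j+1)/m)$. We will use the following exact independence property.

$(*)$ *If $(s,t)$ is uniformly distributed on a cell times $\mathbb T$, then $(t+ms,t-ms)$ is uniformly distributed on $\mathbb T^2$.*

For $l>0$, define a symmetric contractive projection $\Pi_l$ and a seminorm $b_l$ on $Z$ by
$$(\Pi_lg)^\pm=e^{\pm ilms}\,\mathbb E(e^{\mp ilms}g^\pm),\qquad b_{\pm l}(v)=\|\Pi_l(\hat v_l,\hat v_l)\|\le2^{3/4}\|\hat v_l\|.$$

Put $\varrho_m=m^{-1/4}+\|\chi-\mathbb E\chi\|_{\ell^\infty L^4}$. The function $\chi$ is a bounded periodic function plus a bounded function vanishing at infinity. Hence $\varrho_m\to0$ as $m\to\infty$. If $h\in BV_{\rm ul}$, then $\varrho_m\le Cm^{-1/4}$, because $|\chi(s)-\chi(s')|^4\le|\chi^4(s)-\chi^4(s')|$.

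**Lemma 6.** *(a) For $l>0$,*
$$|\langle\tilde K_{lm}g,g\rangle-\langle\tilde K_{lm}\Pi_lg,\Pi_lg\rangle|\le C\varrho_ma_{lm}\|g\|^2.$$

*(b) For $M\ge1$, $\mu_l=\min(|l|^{-1/2},M^{-1/2})$ and $v\in Z$,*
$$\sum\mu_lb_l(v)^2\le(S_\infty^2+3/M)^{1/2}\|v\|^2.$$

*Proof.* (a) Summing oscillations over the cells gives $\|z-\mathbb Ez\|_4\le Cm^{-1/4}\|z\|_{\ell^4BV}$. Hence
$$\|(1-\mathbb E)(\chi z)\|_4\le2\|\chi z-(\mathbb E\chi)(\mathbb Ez)\|_4\le C\varrho_m\|z\|_{\ell^4BV}.$$
By (6), $(1-\Pi_l)\tilde K_{lm}$ has norm at most $C\varrho_ma_{lm}$. The same holds for its adjoint, and (a) follows.

(b) By duality, the square root of the left side is the supremum of $\int vU$ over all
$$U(s,t)=Y^+(s,t+ms)+Y^-(s,t-ms)$$
of the following form. The $Y^\pm$ are constant on cells in the first variable, they are real antiperiodic trigonometric polynomials in the second, and $\sum\mu_l^{-1}\|\hat Y_l\|_4^2\le1$. By $(*)$, (8) and (9),
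$$\int U^4=\|Y\|_4^4+6\int[(Y^+)^2]\,[(Y^-)^2]\,ds\le\|Y\|_4^4+3\|Y\|_{L^4_sL^2_t}^4\le S_\infty^2+\frac3M.$$
Hölder's inequality finishes the proof. ∎

## 5. The variational argument

In this section we assume $\sigma_0>0$.

**Lemma 7.** *Let $h$ be any bounded real function. Suppose that $U\neq0$ is real and antiperiodic, that $c_l=\|\hat U_l\|_4$ is summable, and that for some $\lambda>0$*
$$\hat U_l=\lambda R_{lm}\big(n^{-1}h\,\widehat{(U^3)}_l\big)\quad\text{for all odd }l.\tag{10}$$
*Then (1) has a breather of period $2\pi/m$.*

*Proof.* By scaling $U$, assume $\lambda=1$. Hölder's inequality gives
$$c_l\le C|l|^{-\sigma_0}(c*c*c)_l.\tag{11}$$
Polynomially weighted $\ell^1$ spaces are convolution algebras. Iterating (11) therefore shows that $c_l$ decreases rapidly. By (5), $\hat U_l$ decreases rapidly in $L^2\cap L^\infty$, and then so does $\widehat{(U^3)}_l$.

The function $u(x,t)=U(s(x),mt)$ satisfies $L_k\hat u_k=k^2N_kh\widehat{(u^3)}_k$ for all $k$. For law (I), take $w=u$. For law (II), take $\hat w_k=k^2L_k^{-1}(h\widehat{(u^3)}_k)$ for odd $k$, so that $\nu*w=u$.

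In both cases $w\ne0$ solves (1), and $\hat w_k$ decreases rapidly in $L^2$. The differential equation for $\hat w_k$ gives rapid decrease in $H^2$, and then in $W^{2,\infty}$. ∎

Fix $\kappa>0$ and define
$$T_l=K_{lm}/\kappa,\qquad q_l(v)=\langle T_l\hat v_l,\hat v_l\rangle,\qquad Q=\sum q_l,$$
$$Z_A=\{v\in Z:\|v\|\le1,\ \|v_t\|\le A\},\qquad\Sigma(A)=\sup_{Z_A}Q.$$
We have $q_{-l}=q_l$. On $Z_A$ we have $\|\hat v_l\|\le A/|l|$, so the series for $Q$ converges uniformly there.

The form $Q$ may be unbounded above on the unit ball of $Z$. It is enough that $\Sigma$ has a plateau.

**Proposition 8.** *If $\Sigma(A)=\Sigma(2A)>0$ for some $A$, then (1) has a breather of period $2\pi/m$.*

*Proof.* Write $\Sigma=\Sigma(A)$. Let $v_j\in Z_A$ be any maximising sequence, and put $u_j=v_j^{1/3}$. Since $\min(2,\|v_j\|^{-1})v_j\in Z_{2A}$, we have $\|v_j\|\to1$.

*Step 1: the limit equation.* Fix $l$ and let $\|\varphi\|\le1$. Consider $\Sigma\|\cdot\|^2-Q$ along the line $v_j+\tau\operatorname{Re}(\varphi e^{ilt})$. Because $\Sigma(2A)=\Sigma$, this function of $\tau$ is nonnegative on a fixed neighbourhood of $0$ for large $j$. Its value at $0$ tends to zero. Its derivative is equicontinuous, uniformly in $j$ and $\varphi$. Hence the derivative at $0$ tends to zero uniformly in $\varphi$, which means
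$$\Sigma\,\widehat{(u_j)}_l-T_l\widehat{(v_j)}_l\to0\quad\text{in }L^4.$$

Pass to a subsequence with $v_j\rightharpoonup v\in Z_A$. By local compactness of $T_l$, each $\widehat{(u_j)}_l$ converges in $L^4_{\rm loc}$. The inequality $|a-b|^3\le4|a^3-b^3|$ gives
$$\|u_j(\cdot,\cdot+\tau)-u_j\|_4\le(4A|\tau|)^{1/3}.$$
So Fejér means approximate $u_j$ in $L^4$ uniformly in $j$. It follows that $u_j$ converges in $L^4_{\rm loc}$, that $v_j\to v$ in $L^{4/3}_{\rm loc}$, and that $\Sigma\,\widehat{(v^{1/3})}_l=T_l\hat v_l$.

*Step 2: a nonzero limit.* In case (L), each $T_l$ is compact, so $Q(v)=\Sigma$ and $v\ne0$.

In case (P), suppose $v=0$. Define $Q^\circ$ by replacing $\chi$ with $\chi^\circ=(h^{\rm per}/n)^{1/4}\le\chi$. This changes each $T_l$ by a compact operator, so $Q^\circ(v_j)\to\Sigma$.

Apply (5) to finitely many modes, and the uniform tail bound to the others. For large $j$ this gives
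$$\Sigma/2\le C\|\chi^\circ v_j\|_{\ell^2L^{4/3}}^2\le C'\sup_i\|\chi^\circ v_j\|_{L^{4/3}(I_i\times\mathbb T)}^{2/3}.$$
Translate $v_j$ by a multiple of $X$ so that this supremum is attained at $i=0$. Then multiply by $\chi^\circ/\chi$, with $0/0=0$.

The resulting $\tilde v_j$ lie in $Z_A$ and satisfy $Q(\tilde v_j)=Q^\circ(v_j)\to\Sigma$. Their norms on $I_0\times\mathbb T$ are bounded below. Step 1, applied to $\tilde v_j$, gives a nonzero limit, again called $v$.

*Step 3: conclusion.* Put $\hat U_l=R_{lm}(\chi\hat v_l)$. Then $\|\hat U_l\|_4\le C|l|^{-1-\sigma_0}$ and $\chi U=\kappa\Sigma\,v^{1/3}$. So (10) holds with $\lambda=(\kappa\Sigma)^{-3}$, and Lemma 7 applies. ∎

### Auxiliary problems

Let $\psi_l=\psi_{-l}$ be $C^1$ functions on $\mathbb R$. Maximise
$$\sum_{|l|\le j}\psi_l(q_l(v))$$
over $v\in Z$ with $\|v\|\le1$ and support in $|s|\le j$. This functional is weakly sequentially continuous, so the maximum $\phi_j$ is attained at some $v$.

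Put $u=v^{1/3}$. Let $\theta_l=\psi_l'(q_l(v))$ for $|l|\le j$, and $\theta_l=0$ otherwise. There is a Lagrange multiplier $S\ge0$ with
$$S\hat u_l=\theta_l\mathbf 1_{|s|\le j}T_l\hat v_l,\qquad\text{and hence}\qquad S\langle\hat u_l,\hat v_l\rangle=\theta_lq_l(v).\tag{12}$$
If $S>0$, then $u$ is a trigonometric polynomial in $t$. With $E=\|uu_t\|_2$ we then have
$$3SE^2=S\int u_tv_t=\sum l^2\theta_lq_l(v),\qquad v_t=3u\cdot uu_t,\qquad\|v_t\|\le3E.\tag{13}$$

**Proposition 9.** *Suppose that $q_l(v)\le\eta_l|l|^{-1/2}\|\hat v_l\|^2$ on $Z$, where $0\le\eta_l\to0$, and that $\Sigma(A_1)>0$ for some $A_1$. Then $\Sigma(A)=\Sigma(2A)>0$ for some $A$.*

*Proof.* Take $\psi_l(x)=x$. Cutting off test functions in $s$ shows that $\liminf\phi_j\ge\Sigma(A')$ for every $A'$. By homogeneity, $S=\phi_j\ge\Sigma(A_1)/2$ for large $j$. By (13) and (8), for every $M$,
$$3SE^2\le C_M+9S_\infty E^2\sup_{|l|>M}\eta_l.$$
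Taking $M$ large gives $\|v_t\|\le A$, with $A$ independent of $j$. Thus $\phi_j\le\Sigma(A)+o(1)$. So $\Sigma(A')\le\Sigma(A)$ for all $A'$. ∎

The next proposition is the main step. Its hypothesis (14) bounds $q_l$ only from above, which makes $\varepsilon_0$ independent of the medium.

**Proposition 10.** *There are absolute constants $\varepsilon_0\in(0,\frac14)$, $\delta_0>0$ and $A\ge A_0$ with the following property. If $\Sigma(A_0)>S_0$ and*
$$q_l(v)\le|l|^{-1/2+\varepsilon_0}\big(b_l(v)^2+\delta_0\|\hat v_l\|^2\big)\qquad(v\in Z,\ l\text{ odd}),\tag{14}$$
*then $\Sigma(A)=\Sigma(2A)$.*

*Proof.* Let $J$ be a sufficiently large absolute integer. Define the constants by
$$A=J^{7J},\qquad M'=(JA)^4,\qquad\delta_0=1/J,\qquad(M')^{\varepsilon_0}=1+1/J.$$
All $O$-constants below are absolute and independent of $J$.

By (14),
$$q_l(v)\le3|l|^{-1/2+\varepsilon_0}\|\hat v_l\|^2\le3|l|^{-1/4}\|\hat v_l\|^2.\tag{15}$$
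So $q_l\le r_l:=12A^2|l|^{-9/4}$ on $Z_{2A}$. Choose concave nondecreasing $C^1$ functions $\psi_l$ with $\psi_l(x)=x$ for $x\le r_l$ and $\psi_l\le2r_l$. They satisfy
$$0\le\psi_l'\le1,\qquad x\psi_l'(x)\le\psi_l(x)\le\min(x,2r_l).\tag{16}$$

The truncations are inactive on $Z_{2A}$, so $\liminf\phi_j\ge\Sigma(2A)>S_0$. We show that every maximiser $v$ with $\phi:=\phi_j>S_0$ lies in $Z_A$. This gives $\phi_j\le\Sigma(A)+o(1)$ and proves the proposition. Write $q_l=q_l(v)$.

*Step 1: choice of a scale.* Let $\rho(s)=\|u(s,\cdot)\|_{L^4(\mathbb T)}$, so that $\int\rho^4\le1$. By the pigeonhole principle, there is $\Lambda\in\{1,J,\dots,J^{J-1}\}$ with
$$\int_{\{\Lambda\rho<|u|\le J\Lambda\rho\}}u^4\le1/J.$$
Put
$$u_1=u\mathbf 1_{\{|u|\le\Lambda\rho\}},\qquad u_2=u-u_1,\qquad\beta=\int_{\{|u|>J\Lambda\rho\}}u^4,\qquad M=J^2\Lambda^4\le J^{4J}.$$
Both $u_1$ and $u_2$ are antiperiodic, and $\int u_2^4\le\min(1,\beta+1/J)$.

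*Step 2: there is almost no concentration.* Let $\zeta$ be the Fejér kernel with $\hat\zeta_i=(1-|i|/M)_+$, so that $0\le\zeta\le M$. Define
$$e=\int v\,(u-\zeta*u),\qquad\phi^{\rm hi}=\sum_{|l|\le j}(1-\hat\zeta_l)\psi_l(q_l).$$
Suppressing the variable $s$,
$$e=\frac12\iiint\zeta(t-t')\,(u(t)-u(t'))\,(u(t)^3-u(t')^3)\,dt\,dt'ds.$$
The integrand is nonnegative.

If $|u(t)|>J\Lambda\rho$ and $|u(t')|\le J^{3/4}\Lambda\rho$, the product of differences is at least $(1-J^{-1/4})^2u(t)^4$. By Chebyshev's inequality, the excluded $t'$ have $\zeta(t-t')dt'$-measure at most $MJ^{-3}\Lambda^{-4}=1/J$. Counting also the region with $t$ and $t'$ interchanged, we obtain
$$e\ge(1-J^{-1/4})^3\beta\ge\beta-3J^{-1/4}.\tag{17}$$

For $|l|\le M$, (15) gives $q_l\le r_l$, so these modes are not truncated. By (12) and (16),
$$\phi-\phi^{\rm hi}=S\int v\,(\zeta*u)\le S(1-e),\qquad Se\le\phi^{\rm hi}.\tag{18}$$
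If $e\ge1$, this gives $\phi\le\phi^{\rm hi}$. If $e<1$, it gives $e\phi\le e\phi^{\rm hi}+(1-e)Se\le\phi^{\rm hi}$. In either case,
$$S_0\min(e,1)\le\phi^{\rm hi}.\tag{19}$$

We now bound $\phi^{\rm hi}$ from above. With $\mu_l$ as in Lemma 6, we have $(1-\hat\zeta_l)|l|^{-1/2}\le\mu_l$. Let $\mathsf N$ be the seminorm $(\sum\mu_lb_l^2)^{1/2}$. Use (14) and (8) for $|l|\le M'$, and use $\sum_{|l|>M'}r_l=O(1/J)$ for the rest. This gives
$$\phi^{\rm hi}\le(1+1/J)\,\mathsf N(v)^2+O(1/J).$$

Write $v=u_1^3+u_2^3$. Since $\|u_1^3\|_{L^2_t}\le\Lambda\rho^3$, (9) gives
$$\mathsf N(u_1^3)^2\le3M^{-1/2}\Lambda^2=3/J.$$
Lemma 6(b) gives $\mathsf N(u_2^3)^2\le S_\infty\beta+O(1/J)$. Therefore
$$\phi^{\rm hi}\le S_\infty\beta+O(J^{-1/2}).\tag{20}$$

Since $\beta\le1$, (17), (19) and (20) imply $(S_0-S_\infty)\beta=O(J^{-1/4})$. Thus
$$\int u_2^4=O(J^{-1/4}),\qquad\phi^{\rm hi}=O(J^{-1/4}).\tag{21}$$
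By (18), $S\ge\phi-\phi^{\rm hi}\ge1$. In particular, (13) is available.

*Step 3: a crude bound from the truncation.* Let $\Delta_\tau$ denote the time difference with step $\tau$. The inequality $(a^2-b^2)^2\le\frac43(a-b)(a^3-b^3)$, together with (12) and (16), gives
$$\|\Delta_\tau(u^2)\|_2^2\le\frac43\int\Delta_\tau u\,\Delta_\tau v\le\frac83\sum|e^{il\tau}-1|^2r_l.$$
Integrating against $\tau^{-17/8}d\tau$ on $(0,\infty)$ yields
$$\sum_{i\in\mathbb Z}|i|^{9/8}\|\widehat{(u^2)}_i\|_2^2\le\frac83\sum|l|^{9/8}r_l=O(A^2).$$
The zeroth coefficient has $L^2$ norm at most one. By Cauchy–Schwarz,
$$\|u\|_{L^4_sL^\infty_t}^2\le\sum_{i\in\mathbb Z}\|\widehat{(u^2)}_i\|_2=O(A).\tag{22}$$

*Step 4: absorption.* This step is in the spirit of Brezis and Kato [10]. By (13) and (15),
$$E^2\le\sum|l|^{-1/2+\varepsilon_0}\|\widehat{(v_t)}_l\|^2.$$
The modes $|l|\le M$ contribute $O(M^3)$.

For $M<|l|\le M'$ we have $|l|^{\varepsilon_0}\le2$. Split $v_t=3u_1uu_t+3u_2uu_t$. The first term has $L^{4/3}_sL^2_t$ norm at most $3\Lambda E$. The second has $L^{4/3}$ norm at most $3\|u_2\|_4E$. By (9), (8) and (21), these modes contribute
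$$O\big(M^{-1/2}\Lambda^2+\|u_2\|_4^2\big)E^2=O(J^{-1/8})E^2.$$

By (9) and (22), the modes $|l|>M'$ contribute at most
$$9(M')^{-1/4}\|u\|_{L^4_sL^\infty_t}^2E^2=O(1/J)E^2.$$

For large $J$ we can absorb the last two contributions. Hence $\|v_t\|\le3E=O(M^{3/2})=O(J^{6J})$, which is at most $A$. ∎

## 6. Proof of Theorem 1

Take $\varepsilon_0$ from Proposition 10, and put $\sigma=\frac12-\varepsilon_0$.

If $\mathfrak R$ is finite, we may take $\alpha$ arbitrarily large and $m=\kappa=1$. The hypothesis says that $\langle K_k\chi^3\varphi,\chi^3\varphi\rangle>0$. So $Q(\chi^3\varphi\cos kt)>0$, and Propositions 9 and 8 give a breather.

Now let $\mathfrak R$ be infinite. Under either hypothesis of the theorem, $\sigma_0>\sigma>0$. It suffices to find a breather of period $2\pi/m$ for arbitrarily large $m$.

**Case 1: $k^{1/2}\kappa_k\to0$.** Take any large $m\in\mathfrak R$ and $\kappa=1$. By (7), $q_l(v)\le2^{3/2}\kappa_{lm}\|\hat v_l\|^2$. By Lemma 2, $Q(\operatorname{Re}(\varphi e^{it}))>0$ for some $\varphi$. Propositions 9 and 8 apply.

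**Case 2: $k_i^{1/2}\kappa_{k_i}\ge c_1>0$ along a sequence $k_i\to\infty$.** Since $k^\sigma\kappa_k\to0$, we can let $m=m_i$ maximise $k^\sigma\kappa_k$ over odd $k\ge k_i$. Then
$$\kappa_{lm}\le l^{-\sigma}\kappa_m\quad(l>0),\qquad m^{1/2}\kappa_m\ge c_1.\tag{23}$$
Take $\kappa=\kappa_m$.

We claim that, along this sequence,
$$\delta_m:=\varrho_m\sup_{l>0}\frac{l^\sigma a_{lm}}{\kappa_m}\to0.$$
By (23) and the bound on $a_k$, we have $\delta_m\le C\varrho_mm^{\alpha_*-\alpha}$. This tends to zero if $\alpha\ge\alpha_*$. It also tends to zero if $h\in BV_{\rm ul}$, because $\alpha_*-\alpha<\frac14$. If $\gamma=1$, then $a_k=k|N_k|\le C\kappa_k$ for large $k$ by Lemma 2, and (23) gives $\delta_m\le C\varrho_m$. This proves the claim.

By (7) and Lemma 6(a), for $l>0$,
$$\Big|q_l(v)-\kappa_m^{-1}\big\langle\tilde K_{lm}\Pi_l(\hat v_l,\hat v_l),\Pi_l(\hat v_l,\hat v_l)\big\rangle\Big|\le C\delta_ml^{-\sigma}\|\hat v_l\|^2.\tag{24}$$
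Together with (23), this proves (14) for large $m$.

It remains to show that $\Sigma(A_0)>S_0$. By Lemma 3, choose
$$g^\pm=re^{i(\pm ms+\vartheta^\pm)},\qquad r\ge0,\qquad\|g\|=1,\qquad\langle\tilde K_mg,g\rangle\ge(1-1/m)\kappa_m.$$
Then $\|r\|=2^{-3/4}$. For $s$ in a cell $\mathcal C$, define
$$v(s,t)=\frac2{|\mathcal C|}\int_{\mathcal C}r(s')\,F\big(t+ms+\vartheta^+(s'),\ t-ms+\vartheta^-(s')\big)\,ds'.$$
By $(*)$ and Minkowski's inequality,
$$\|v\|\le2\|F\|\,\|r\|=2^{1/4}\|F\|,\qquad\|v_t\|\le2^{1/4}\|F\|A_0.$$

The value of $\mathbb E(e^{\mp ilms}\hat v_l)$ on $\mathcal C$ is the mean of $ve^{-il(t\pm ms)}$ over $\mathcal C\times\mathbb T$. By $(*)$ and the marginals of $F$, this mean equals $\mathbb E(re^{i\vartheta^\pm})$ for $l=1$ and vanishes for $l\ge3$. That is,
$$\Pi_1(\hat v_1,\hat v_1)=\Pi_1g,\qquad\Pi_l(\hat v_l,\hat v_l)=0\quad(l\ge3).$$

Sum (24), using $\|\hat v_l\|=O(1/|l|)$, and apply Lemma 6(a) to $g$. This gives $Q(v)\ge2-o(1)$. Since $v/(2^{1/4}\|F\|)\in Z_{A_0}$, Lemma 5 yields
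$$\Sigma(A_0)\ge\sqrt2\,\|F\|^{-2}-o(1)>S_0$$
for large $m$. Propositions 10 and 8 complete the proof. ∎

## 7. Proof of Theorem 2

We use two dual variables, as in [6], and eliminate one by a contraction argument.

By scaling $w$, assume $\|h_0\|_{\rm ul}=1$. Put $\chi_i=(|h_i|/n)^{1/4}$, and write $h_1=\varsigma|h_1|$ with $\varsigma(s)\in\{\pm1\}$.

Now $\sigma_0>\frac12$, so $k^{1/2}a_k\to0$. Hence there are arbitrarily large $m\in\mathfrak R$ with $a_{lm}\le|l|^{-1/2}a_m$ for all $l$. Fix such an $m$, large enough for Lemma 2 to apply to $h_0$. Define
$$\mathcal Rf=a_m^{-1}\sum(R_{lm}\hat f_l)e^{ilt},\qquad\mathcal K_{ij}=\chi_i\mathcal R\chi_j\quad(i,j\in\{0,1\}).$$

By (8), a multiplier whose modes have $L^{4/3}\to L^4$ norms at most $b|l|^{-1/2}$ maps $Z$ to $L^4$ with norm at most $S_\infty b$. So $\mathcal R$ is the norm limit of its finite-mode truncations, and it is compact into $L^4_{\rm loc}$.

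Since $\|\chi_i\|_{\ell^\infty L^4}\le C\eta^{i/4}$, (6) shows that $\mathcal K_{ij}:Z\to L^4$ has norm at most $C\eta^{(i+j)/4}$. Lemma 2 gives a unit vector $v_*\in Z$ with
$$\langle\mathcal K_{00}v_*,v_*\rangle\ge c_*:=\tfrac12c_0\,m|N_m|/a_m.$$
The smallness of $\eta$ required below depends only on $C$ and $c_*$. If $\gamma=1$, then $c_*=c_0/2$, so one $\eta$ works for all these $m$ and all $h_0$.

**A Palais–Smale sequence.** Let
$$\mathcal J_0(v)=\tfrac34\|v\|^{4/3}-\tfrac12\langle\mathcal K_{00}v,v\rangle.$$
This functional is bounded below by a positive constant on a small sphere. For some larger $\tau_*$ it satisfies $\mathcal J_0(\tau_*v_*)\le-1$, and it is at most some $C_1$ on the segment $[0,\tau_*]v_*$. Choose $\rho>\tau_*$ with $\frac14\rho^{4/3}>C_1+3$.

For small $\eta$ and $\|v\|<\rho+2$, the map
$$y\mapsto\varsigma(\mathcal K_{10}v+\mathcal K_{11}y)^3$$
is a contraction of the unit ball of $Z$. Its fixed point $y(v)$ depends smoothly on $v$, satisfies $y(0)=0$, and is $O(\eta^{3/4})$. It is a critical point in $y$ of
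$$\langle\mathcal K_{01}y,v\rangle+\tfrac12\langle\mathcal K_{11}y,y\rangle-\tfrac34\int\varsigma|y|^{4/3}.$$
Let $\Xi(v)$ be the corresponding critical value. Then $\Xi'(v)=\mathcal K_{01}y(v)$, and $\Xi\to0$ in $C^1$ as $\eta\to0$.

Take a smooth cutoff $\omega$ that equals $1$ on $[0,\rho]$ and vanishes beyond $\rho+1$. Put $\mathcal J=\mathcal J_0-\omega(\|v\|)\Xi$. For small $\eta$, the mountain pass geometry persists. The mountain pass theorem gives $v_j$ with $\mathcal J'(v_j)\to0$ and with $\mathcal J(v_j)$ converging to a level in $(0,C_1+1]$.

Evaluating $\mathcal J(v_j)-\frac12\mathcal J'(v_j)v_j$ gives
$$\tfrac14\|v_j\|^{4/3}\le C_1+2+o(\|v_j\|).$$
So $\|v_j\|<\rho$ for large $j$, and the cutoff is inactive. Since the level is positive, $\|v_j\|$ is bounded away from zero.

**Passage to the limit.** Put $U_j=\mathcal R(\chi_0v_j+\chi_1y(v_j))$. Then $v_j^{1/3}-\chi_0U_j\to0$ in $L^4$, and $y(v_j)=\varsigma(\chi_1U_j)^3$. Hence
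$$U_j-\mathcal R(n^{-1}hU_j^3)\to0\quad\text{in }L^4,\qquad\liminf\|\chi_0U_j\|_4>0.$$
A subsequence converges weakly, and in $L^4_{\rm loc}$, to a solution $U$ of (10) with $\lambda=1/a_m$.

In case (L), $\chi_0$ vanishes at infinity, so $U\neq0$.

In case (P), the high modes of $U_j$ are uniformly small. So, along a subsequence, some fixed mode is bounded below in $L^4$. By (5), that mode is bounded in $\ell^2L^4$. It is therefore bounded below in $\ell^\infty L^4$. Translating by multiples of $X$ before taking the limit gives $U\ne0$.

**Regularity.** Put $c_l=\|\hat U_l\|_4$. By (10) and (8),
$$\sum|l|^{2\sigma_0-1/2}c_l^2<\infty.$$
Since $\sigma_0>\frac12$, Hölder's inequality gives $c\in\ell^{4/3}$.

Fix $\frac12<\sigma_1<\min(\sigma_0,1)$. Inequality (11) holds for every $L^4$ solution of (10). If $c\in\ell^p$ with $1<p\le\frac43$, then (11) and the inequalities of Young and Hölder give $c\in\ell^{\tilde p}$, where
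$$\frac1{\tilde p}=\min\Big(1,\ \frac3p-2+\sigma_1\Big)\ge\min\Big(1,\ \frac1p+\sigma_1-\frac12\Big).$$
After finitely many steps, $c\in\ell^1$. Lemma 7 gives a breather of period $2\pi/m$. If $\gamma=1$, then $m$ may be taken arbitrarily large, which gives infinitely many breathers. ∎
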